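\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Lemma}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\title[Large solutions with structural damping]{Asymptotic profile of large solutions for wave equations with structural damping and absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
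We study $u_{tt}-\Delta u+(-\Delta)^\sigma u_t+|u|^{p-1}u=0$ on $\R^n$, where $n\ge2$ and $0<\sigma<\frac12$, for data of arbitrary size in a weighted energy space. For every $p>p_\sigma=1+2/(n-2\sigma)$ we obtain a global solution which is asymptotic to a multiple of the linear diffusion kernel. This was known for small data. The range of $p$ is optimal: for $p=p_\sigma$, each solution either decays faster than the kernel by a power of $t$, or has a universal profile with a logarithmic factor. The proof uses a new Lyapunov functional, whose monotonicity comes from the fact that the $1/p_\sigma$-th power of the $(2-2\sigma)$-stable density is superharmonic for $(-\Delta)^\sigma$.
\end{abstract}

\keywords{Semilinear wave equation; Structural damping; Absorption; Large data; Asymptotic profile}
\subjclass{35L71, 35B40, 35R11}
\maketitle

\section{Introduction}

We are concerned with the long time behavior of large solutions of
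\begin{equation}\label{NW}
\begin{cases}
u_{tt}-\Delta u+(-\Delta)^\sigma u_t+|u|^{p-1}u=0,& t>0,\ x\in\R^n,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),& x\in\R^n,
\end{cases}
\end{equation}
where $n\ge2$, $\sigma\in(0,\frac12)$ and $u$ is real valued.

The linear equation has a diffusive structure. By the work of Karch \cite{K}, D'Abbicco and Ebert \cite{AE1} and Ikehata and Takeda \cite{IT}, its solutions behave like $(\int u_1)G_\sigma$, where
\[
G_\sigma(t,x)=\mathcal F^{-1}\big[|\xi|^{-2\sigma}e^{-t|\xi|^{2-2\sigma}}\big](x),
\qquad \|G_\sigma(t)\|_2=Ct^{\frac1{1-\sigma}(-\frac n4+\sigma)}.
\]

For the semilinear equation with small data, D'Abbicco and Reissig \cite{AR} and D'Abbicco and Ebert \cite{AE2} proved global existence when
\[
p>p_\sigma:=1+\frac2{n-2\sigma},
\]
under restrictions on $n$. Yamazaki \cite{Y} removed these restrictions and proved that the small solutions are asymptotic to a multiple of $G_\sigma$. These results treat the nonlinearity as a perturbation and make no use of its sign.

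With the absorbing sign in \eqref{NW} the energy decreases, and one asks whether smallness is needed at all. We know of no answer for $\sigma>0$. The obstacle is scaling. At large scales \eqref{NW} reduces to
\begin{equation}\label{red}
(-\Delta)^\sigma u_t-\Delta u+|u|^{p-1}u=0,
\end{equation}
which is invariant under $u\mapsto\lambda^{2/(p-1)}u(\lambda^{2-2\sigma}t,\lambda x)$. Multiplication by $u$ controls the $\dot H^\sigma$ norm, and this norm is scale invariant for $p=1+4/(n-2\sigma)$. For smaller $p$, such a bound does not force a large solution to enter the perturbative regime.

The first purpose of this paper is to prove the diffusion phenomenon for arbitrarily large data, for all $n\ge2$, $\sigma\in(0,\frac12)$ and $p>p_\sigma$ (Theorem \ref{T1}). The second is to determine the behavior of all solutions at $p=p_\sigma$ (Theorem \ref{T2}), which shows that this range is optimal.

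For $\sigma=0$ the same question has a long history. Kawashima, Nakao and Ono \cite{KNO} and Karch \cite{K} treated large data for $p>1+4/n$. The gap down to $1+2/n$ was closed in low dimensions by Ikehata, Nishihara and Zhao \cite{INZ} and Nishihara \cite{N}, and the critical power was studied by Hayashi, Kaikina and Naumkin \cite{HKN}; see \cite{W} for further references. In that case \eqref{red} is the heat equation with absorption, whose solutions are controlled by the comparison principle \cite{GV}. For $\sigma>0$ no comparison principle is available. Exponential weights as in \cite{TY} cannot be used either, because the solutions have algebraic tails, on the two scales $t^{1/(2-2\sigma)}$ and $t^{1/(2\sigma)}$.

Our method is the following. Put $w=u_t+(-\Delta)^\sigma u$. Up to a small error, $w$ solves $w_t+(-\Delta)^{1-\sigma}w=-|u|^{p-1}u$. We multiply by $w/h$, where $h$ is close to the kernel of this fractional heat equation, so that the linear part is monotone at the scaling of $L^1$. The nonlinear term has a good sign if $(-\Delta)^\sigma h^{1/p}\ge0$. For the exact kernel, the tail shows that this can hold only if $p\ge p_\sigma$. Our main observation (Lemma \ref{L1}) is that it does hold for all such $p$. The error is absorbed by a second energy, whose weight involves both scales.

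Reciprocals of parabolic supersolutions were used as weights for local damping by Sobajima and Wakasugi \cite{SW}. The unweighted multiplier $(-\Delta)^{1/2}u$ was used by Savostianov and Zelik \cite{SZ} to gain regularity when $\sigma=\frac12$. Our convexity inequalities are variants of the C\'ordoba--C\'ordoba inequality \cite{CC} and of the ground state representation \cite{FLS}.

\medskip
The remaining sections have the following contents.
\begin{itemize}
\item Section 2 fixes notation and states the results.
\item Section 3 collects known or elementary lemmas.
\item Section 4 proves the inequality for the kernel and constructs the weights.
\item Section 5 gives the weighted energy estimate.
\item Section 6 estimates the convolution terms.
\item Section 7 proves Proposition \ref{P} and Theorems \ref{T1} and \ref{T2}.
\end{itemize}

\section{Main results}

\begin{notation}
We put $\alpha=2\sigma$, $\beta=2-2\sigma$ and $D=(-\Delta)^{1/2}$. Thus $0<\alpha<1<\beta<2$, $\alpha+\beta=2$ and $p_\sigma=(n+\beta)/(n-\alpha)$. We write $f(u)=|u|^{p-1}u$ and $\jb x=(1+|x|^2)^{1/2}$. The relation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$.
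\end{notation}

\begin{notation}
The $L^r(\R^n)$ norm is $\|\cdot\|_r$, and $H^{j,d}=\{\varphi:\jb x^d\varphi\in H^j\}$. We fix $d>n/2$ and consider data with
\[
\cI:=\|u_0\|_{H^{1,d}}+\|u_1\|_{H^{0,d}}+\Big(\int\jb x^{2d}|u_0|^{p+1}dx\Big)^{1/2}<\infty .
\]
\end{notation}

A \emph{global weak solution} is a function $u\in L^\infty_{\rm loc}([0,\infty);H^1\cap L^{p+1})$ with $u_t\in L^\infty_{\rm loc}([0,\infty);L^2)$ which satisfies \eqref{NW} in the sense of distributions. If $(n-2)p\le n$, then $f:H^1\to L^2$ is Lipschitz on bounded sets. In that case the weak solution is unique and belongs to $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$. This covers all $p$ if $n=2$, and it covers $p=p_\sigma$ in every dimension.

\begin{thm}[Asymptotic profile for large data]\label{T1}
Let $n\ge2$, $\sigma\in(0,\frac12)$ and $p>p_\sigma$. There is $\nu_*=\nu_*(n,\sigma,p,d)>0$ with the following property. For all data with $\cI<\infty$, problem \eqref{NW} has a global weak solution $u\in L^p((0,\infty)\times\R^n)$ such that
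\begin{equation}\label{prof}
\|u(t)-\Theta G_\sigma(t)\|_2\le Ct^{\frac1{1-\sigma}(-\frac n4+\sigma)-\nu_*}\qquad(t\ge1),
\end{equation}
where
\[
\Theta=\int_{\R^n}u_1\,dx-\int_0^\infty\!\!\int_{\R^n}|u|^{p-1}u\,dx\,dt .
\]
If $(n-2)p\le n$, this is the only weak solution.
\end{thm}

\begin{remark}
There is no upper bound on $p$, so energy-supercritical powers are included. We do not study uniqueness when $(n-2)p>n$, and we do not optimize $\nu_*$. The proof gives $\iint|u|^p\lesssim\cI^{2p/(p+1)}$. In particular $\Theta\ne0$ for small multiples of any data with $\int u_1\ne0$.
\end{remark}

\begin{thm}[The critical power]\label{T2}
Let $n\ge2$, $\sigma\in(0,\frac12)$ and $p=p_\sigma$. Put $c_*=\int G_\sigma(1,x)^p\,dx$. There is $\nu>0$ such that, for all data with $\cI<\infty$, the solution of \eqref{NW} satisfies one of the following as $t\to\infty$.
\begin{enumerate}
\item[(i)] $\|u(t)\|_2=O\big(t^{-\nu}\|G_\sigma(t)\|_2\big)$.
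\item[(ii)] For one of the two signs,
\[
\big\|\big((p-1)c_*\log t\big)^{\frac1{p-1}}u(t)\mp G_\sigma(t)\big\|_2=o\big(\|G_\sigma(t)\|_2\big).
\]
\end{enumerate}
For sufficiently small positive multiples of any data with $\pm\int u_1>0$, alternative {\rm(ii)} holds with the corresponding sign.
\end{thm}

\begin{remark}
For $p=p_\sigma$, therefore, no solution is asymptotic to a nonzero multiple of $G_\sigma$. The range $1<p<p_\sigma$ is not treated here.
\end{remark}

Both theorems follow from an a priori estimate. Since $d$ may be decreased, we assume from now on that
\begin{equation}\label{eta}
0<\eta:=2d-n<\min\{\alpha,(\beta-\alpha)^2/6\}.
\end{equation}
In particular $3\eta<\beta-\alpha$. We put $\ell=\ell(t)=(1+t)^{1/\beta}$ and
\[
w=u_t+D^\alpha u,\qquad W(t)^2=\ell^n\int\jb{x/\ell}^{2d}w^2dx,\qquad Y(t)=\ell^{\frac n2-\alpha}\|u(t)\|_2 .
\]
Constants $c_0,C_0$ depend only on $n,\sigma,p,d$. Constants $C_\delta$ may also depend on a parameter $\delta$.

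\begin{prop}\label{P}
Let $p\ge p_\sigma$. There are $c_0,C_0,\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$ and all data with $\cI<\infty$, there is a global weak solution which satisfies, for $t\ge0$,
\begin{gather}
W(t)^2+\int_0^t\ell(s)^{n-\alpha}\!\int\jb{x/\ell(s)}^{2d-\alpha}|u|^{p+1}dx\,ds\le C_\delta\cI^2(1+t)^{C_0\delta},\label{Pa}\\
W(t)^2\le C_\delta\cI^2(1+t)^{-c_0\delta}+C_\delta\int_0^t\Big(\frac{1+s}{1+t}\Big)^{c_0\delta}\frac{Y(s)^2}{1+s}\,ds.\label{Pb}
\end{gather}
If $p=p_\sigma$, it also satisfies
\begin{equation}\label{Pc}
W(t)^2\le C_\delta\cI^2(1+t)^{-c_0\delta}+C_0\delta^{2/(p-1)} .
\end{equation}
\end{prop}

\section{Preliminary lemmas}

For $0<a<2$ we use the formula
\[
D^a\varphi(x)={\rm p.v.}\int j_a(x-x')\big(\varphi(x)-\varphi(x')\big)dx',\qquad j_a(x)=c_{n,a}|x|^{-n-a}.
\]
If $\varphi\le\tilde\varphi$ with equality at $x$, then $D^a\varphi(x)\ge D^a\tilde\varphi(x)$, strictly unless $\varphi=\tilde\varphi$ a.e. We call this the \emph{touching principle}. It implies $D^a\Psi(\varphi)\ge\nabla\Psi(\varphi)\cdot D^a\varphi$ for concave $\Psi$ and vector valued $\varphi$.

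\begin{known}[\cite{BG}]\label{LA}
Let $0<a<2$. The kernel $P_a=\mathcal F^{-1}[e^{-|\xi|^a}]$ is smooth and radial, and its radial derivative is negative off the origin. Moreover $P_a\sim\jb x^{-n-a}$ and $|\nabla^jP_a|\lesssim\jb x^{-n-a-j}$ for $j=1,2$.
\end{known}

The statements on derivatives follow from the bound for $P_a$, because $-(2\pi r)^{-1}\partial_rP_a$ is the same kernel in dimension $n+2$.

\begin{known}\label{LB}
{\rm(i) (Kanter \cite{Ka}.)} Let $U$ be uniform on $(0,\pi)$ and let $E$ be an independent standard exponential variable. Put
\[
B(s)=(1-\sigma)\log\sin((1-\sigma)s)+\sigma\log\sin(\sigma s)-\log\sin s .
\]
Then $S=(E^{-\sigma}e^{B(U)})^{1/(1-\sigma)}$ has Laplace transform $e^{-\lambda^{1-\sigma}}$.

{\rm(ii) (Ibragimov \cite{Ib}.)} On $\R$, the convolution of a log-concave probability density with a unimodal one is unimodal.
\end{known}

\begin{known}\label{LC}
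{\rm(i)} We have $D^\alpha|x|^{\alpha-n}=0$ for $x\ne0$. If $0<\theta<n-\alpha$, then $D^\alpha|x|^{-\theta}\ge0$ for $x\neq0$, and $D^\alpha\jb x^{-\theta}\gtrsim\jb x^{-\theta-\alpha}$.

{\rm(ii)} If $|\nabla^j\varphi|\lesssim\jb x^{-n-\eta-j}$ for $j\le2$, then $|D^\beta\varphi|\lesssim\jb x^{-n-\beta}$.

{\rm(iii)} If $a>0$ and $-n<\theta<n+2a$, the kernel $(\jb x+\jb{x'})^{-n-a}$ defines a bounded operator from $L^2(\jb x^{\theta-2a}dx)$ to $L^2(\jb x^\theta dx)$.
\end{known}

\begin{proof}
The first identity and $D^\alpha\jb x^{\alpha-n}=c\jb x^{-n-\alpha}>0$ are classical \cite{La}. Put $s=\theta/(n-\alpha)$. Concavity of the $s$-th power gives $D^\alpha|x|^{-\theta}\ge0$. For $\varrho=(\jb{x'}/\jb x)^{\alpha-n}$, the quantity $1-\varrho^s-s(1-\varrho)$ is nonnegative, and it is bounded below by a positive constant where $\jb{x'}\ge2\jb x$. Integration against $j_\alpha(x-x')$ completes (i). For (ii), split the integral at $|x-x'|=\jb x/2$ and use Taylor's formula in the inner part. Part (iii) is Schur's test with a power of $\jb x$.
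\end{proof}

We shall often use that $|x-x'|\sim\jb x+\jb{x'}$ when $|x-x'|\ge\jb x/2$.

\begin{known}\label{LD}
The operator $D^\alpha$ is bounded from $H^{1,d}$ to $H^{0,d}$. The operator $(u,v)\mapsto(v,\Delta u-D^\alpha v)$ with domain $H^{2,d}\times H^{1,d}$ generates a $C_0$-semigroup on $H^{1,d}\times H^{0,d}$.
\end{known}

\begin{proof}
Without the weight this follows by the Fourier transform. Conjugation by $\jb x^d$ changes $\Delta$ by a bounded operator from $H^1$ to $L^2$. It changes $D^\alpha$ by the operator with kernel $j_\alpha(x-x')(1-\jb x^d\jb{x'}^{-d})$, which is bounded on $L^2$. Indeed, for $|x-x'|<\jb x/2$ this kernel is $O(\jb x^{-1}|x-x'|^{1-n-\alpha})$ and Schur's test applies. For the remaining part use Lemma \ref{LC}(iii) with $\theta=0$ and $\theta=2d<n+2\alpha$.
\end{proof}

\begin{known}\label{LE}
Let $\Psi$ be convex, with $\Psi'$ Lipschitz and $\Psi(0)=\Psi'(0)=0$. Let $g(t,x)>0$ satisfy $|g_t|+|\nabla g|+|D^\alpha g|\lesssim g$ and $1/g\lesssim\jb x^{2d}$, locally uniformly in $t$. Let $v\in L^1_{\rm loc}(H^{1,d})\cap W^{1,1}_{\rm loc}(H^{0,d})$ and $V=v/g$. Then, for a.e.\ $t$,
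\[
\int\Psi'(V)(\partial_t+D^\alpha)v\ge\frac d{dt}\int g\Psi(V)+\int\big(V\Psi'(V)-\Psi(V)\big)(\partial_t+D^\alpha)g .
\]
\end{known}

\begin{proof}
The function $(v,g)\mapsto g\Psi(v/g)$ is convex, with gradient $(\Psi'(V),\Psi(V)-V\Psi'(V))$. Apply the chain rule in $t$ and the touching principle in $x$. Since $\alpha<1$ and $g\Psi(V)\in W^{1,1}$, the singular integrals converge absolutely a.e., and $\int D^\alpha(g\Psi(V))=0$.
\end{proof}

\section{Estimates of the kernel and of the weights}

\subsection{A superharmonic power of the kernel}
Let
\[
H=P_\beta,\qquad q=\frac1{p_\sigma}=\frac{n-\alpha}{n+\beta}.
\]

\begin{lemma}\label{L1}
We have $D^\alpha(H^q)>0$ everywhere in $\R^n$.
\end{lemma}

\begin{proof}
This is clear at the origin, where $H$ has a strict maximum. Write $H=H(r)$ and put $\kappa(r)=-rH'(r)/H(r)>0$. Fix $x\ne0$.

(Case 1) Suppose that $\kappa(|x|)\ge\alpha$. Put $\varphi_1=|\cdot|^2H$ and $\varphi_2=|\cdot|^{\alpha-n}$. Since $1-q=2/(n+\beta)$, we have
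\[
H^q=\varphi_1^q\varphi_2^{1-q}.
\]
The arithmetic-geometric mean inequality gives
\[
\frac{H^q(x')}{H^q(x)}\le q\frac{\varphi_1(x')}{\varphi_1(x)}+(1-q)\frac{\varphi_2(x')}{\varphi_2(x)},
\]
with equality at $x'=x$ but not identically. As $D^\alpha\varphi_2(x)=0$, it suffices to show that $D^\alpha\varphi_1(x)\ge0$. Using $\alpha+\beta=2$, we find that the Fourier transform of $D^\alpha\varphi_1$ is
\[
-|\xi|^\alpha\Delta_\xi e^{-|\xi|^\beta}=\beta\big(n-\alpha-\beta|\xi|^\beta\big)e^{-|\xi|^\beta}.
\]
The Fourier transform of $x\cdot\nabla H$ is $(\beta|\xi|^\beta-n)e^{-|\xi|^\beta}$. Hence
\[
D^\alpha\varphi_1=\beta(-x\cdot\nabla H-\alpha H)=\beta(\kappa-\alpha)H,
\]
which is nonnegative at $x$.

(Case 2) Suppose that $\kappa_0:=\kappa(|x|)<\alpha$. We first show that $r^aH(r)$ is unimodal for $0<a\le n$. (Kanter's formula was used for unimodality in a similar way in \cite{Ka,Si}.) Let $S$ be as in Lemma \ref{LB}, and let $\mathcal Z$ be an independent standard Gaussian vector. Then $\sqrt{2S}\mathcal Z$ has density $H$, and
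\[
\log|\sqrt{2S}\mathcal Z|=\frac{B(U)}\beta+\Big(\log|\sqrt2\mathcal Z|-\frac\sigma\beta\log E\Big).
\]
Write $\log(s/\sin s)=\sum_{j\ge1}b_js^{2j}$, where $b_j>0$. Then
\[
B(s)=B(0+)+\sum_{j\ge1}b_j\big(1-\sigma^{2j+1}-(1-\sigma)^{2j+1}\big)s^{2j}
\]
is increasing and convex. So $B(U)/\beta$ has a density $\mu_1$ which is supported in a half-line $[s_0,\infty)$ and is nonincreasing there. The variable in parentheses is a sum of independent log-concave variables, so its density $\mu_2$ is log-concave. Now $e^{ns}H(e^s)=c\,\mu_1*\mu_2(s)$, and therefore
\[
e^{as}H(e^s)=c\,\big(e^{(a-n)\cdot}\mu_1\big)*\big(e^{(a-n)\cdot}\mu_2\big)(s).
\]
The first factor is unimodal and the second is log-concave. Both are integrable because the left side is. Lemma \ref{LB}(ii) gives the claim.

Thus, for $0<a\le n$, the function $\kappa-a$ cannot be negative after it has been positive. Letting $a\to\kappa_0$ from both sides, we get $\kappa\le\kappa_0$ on $(0,|x|)$ and $\kappa\ge\kappa_0$ on $(|x|,\infty)$. So $r^{\kappa_0}H(r)$ is maximal at $r=|x|$, that is,
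\[
H^q(x')\le H^q(x)\,(|x'|/|x|)^{-q\kappa_0}.
\]
Since $0<q\kappa_0<n-\alpha$, Lemma \ref{LC}(i) and the touching principle finish the proof.
\end{proof}

\subsection{The main weight}
For $\delta\in(0,1]$ we thicken the tail of $H$ by setting
\[
H_1(y)=\jb y^{-n-\eta},\qquad \cH=(H^q+\delta H_1^q)^{1/q}.
\]
Let $T\ge1$ be a large number depending on $\delta$, and put
\[
\tau=T+t,\qquad L=\tau^{1/\beta},\qquad y=x/L,\qquad \rho=L\jb y,
\]
\[
h=L^{-n}\cH(y),\qquad \phi=1/h,\qquad g=h^{1/p},\qquad \phi_*=\tau^{-1}L^n\jb y^{n+2\eta-\beta}.
\]
In Sections 4 and 5, $o(1)$ denotes a quantity which tends to $0$ as $T\to\infty$ for fixed $\delta$, uniformly in $t\geq0$, in $x$ and in the solution. We have $\cH\ge H$ and $\delta^{1/q}H_1\le\cH\le C_0H_1$. Lemmas \ref{LA} and \ref{LC}(ii) then give
\begin{equation}\label{phi}
\begin{gathered}
c_0L^n\jb y^{2d}\le\phi\le C_\delta L^n\jb y^{2d},\qquad \rho|\nabla\phi|+\tau|\phi_t|\le C_\delta\phi,\\
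\phi^2|D^\beta h|+\phi\rho^{-\beta}\le C_\delta\phi_*,\qquad \phi_*\le C_0\phi/\tau .
\end{gathered}
\end{equation}

\begin{lemma}\label{L2}
Let $p\ge p_\sigma$. There is $\Lambda_0$ independent of $\delta$ such that, for large $T$,
\begin{align}
(\partial_t+D^\beta)h&\ge\frac\delta\tau\big(c_0-C_0\one_{|y|\le\Lambda_0}\big)h,\label{h1}\\
h_t&\ge\Big(\frac{c_0\delta}\tau-o(1)\rho^{-\alpha}\Big)h,\label{h2}\\
(\partial_t+D^\alpha)g&\ge c_0\Big(\frac\delta\tau+\delta\rho^{-\alpha}+L^{-\alpha}\one_{|y|\le1}\Big)g.\label{h3}
\end{align}
\end{lemma}

\begin{proof}
Put $\omega=\delta H_1^q/\cH^q\in(0,1)$. Then $\omega\ge c_0\delta$ everywhere. On any fixed ball, $\omega\le C_0\delta$ and $1-\omega\ge c_0$.

Let $\mathcal L=D^\beta-\beta^{-1}(n+y\cdot\nabla)$, so that $(\partial_t+D^\beta)h=\tau^{-1}L^{-n}\mathcal L\cH$ and $\mathcal LH=0$. Since $q<1$, $\cH$ is a concave function of $(H,H_1)$, homogeneous of degree one. Hence
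\[
\frac{\mathcal L\cH}{\cH}\ge\omega\,\frac{\mathcal LH_1}{H_1}.
\]
By Lemma \ref{LC}(ii), $\mathcal LH_1/H_1$ is bounded and tends to $\eta/\beta>0$ at infinity. This proves \eqref{h1}. Next,
\[
\frac{|D^\beta h|}h\le C_\delta\tau^{-1}\jb y^{\eta-\beta}\le C_\delta L^{\alpha-\beta}\rho^{-\alpha},
\]
and $\tau^{-1}\one_{|y|\le\Lambda_0}$ obeys the same bound. So \eqref{h2} follows from \eqref{h1}.

Since $(n+\eta)q<n-\alpha$, Lemmas \ref{L1} and \ref{LC}(i) give
\[
\frac{D^\alpha\cH^q}{\cH^q}=(1-\omega)\frac{D^\alpha H^q}{H^q}+\omega\frac{D^\alpha H_1^q}{H_1^q}\ge c_0\big(\one_{|y|\le1}+\delta\jb y^{-\alpha}\big).
\]
As $pq\ge1$, $g$ is a concave power of $h^q$, so $D^\alpha g/g\ge(pq)^{-1}D^\alpha h^q/h^q$. Together with \eqref{h2} and $g_t/g=h_t/(ph)$, this gives \eqref{h3}.
\end{proof}

\subsection{The auxiliary weight}
The next weight is adapted to $u_t$.

\begin{lemma}\label{L3}
There is a positive function $k(t,x)$, bounded on bounded time intervals, such that $\psi=1/k$ and $\psi_*=\psi^2(\partial_t+D^\alpha)k$ satisfy
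\[
\psi\le o(1)\phi,\qquad \rho|\nabla\psi|+\tau|\psi_t|\le C_0\psi,\qquad c_0\psi/\tau\le\psi_*\le C_0\psi,\qquad \phi_*\le o(1)\psi_* .
\]
\end{lemma}

\begin{proof}
Let $\theta=n-\eta\in(\alpha,n)$ and $\Pi(s,x)=e^{-sD^\alpha}|x|^{-\theta}$. Lemma \ref{LA} gives $\Pi(1,x)\sim\jb x^{-\theta}$ and $|\nabla\Pi(1,x)|\lesssim\jb x^{-\theta-1}$. By scaling,
\[
\Pi\sim(s^{1/\alpha}+|x|)^{-\theta},\qquad (s^{1/\alpha}+|x|)|\nabla\Pi|+s|\partial_s\Pi|\lesssim\Pi .
\]
Let $\lambda=\alpha/\beta<1$, so that $\tau^\lambda=L^\alpha$. Define
\[
k(t,x)=\int_0^\tau s^{-\lambda}\,\Pi(\tau-s+s^\lambda,x)\,ds .
\]
Then $(\partial_t+D^\alpha)k=\tau^{-\lambda}\Pi(\tau^\lambda,x)\sim L^{-\alpha}\rho^{-\theta}$. The part $s>\tau/2$ of the integral is comparable to
\[
L^{-\alpha}\int_0^{\tau/2}(s^{1/\alpha}+\rho)^{-\theta}ds\sim L^{-\alpha}\rho^{-\theta}\min\{\tau,\rho^\alpha\}.
\]
The part $s<\tau/2$ is comparable to $L^{-\alpha}\tau(\tau^{1/\alpha}+|x|)^{-\theta}$, which is bounded by a multiple of the same quantity. Hence
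\[
\psi\sim\frac{L^\alpha\rho^\theta}{\min\{\tau,\rho^\alpha\}},\qquad \psi_*\sim\frac{\psi}{\min\{\tau,\rho^\alpha\}}.
\]
This gives the third assertion, and $\psi\lesssim\rho^\theta\lesssim L^{-\eta}\phi$ gives the first. The bound for $\nabla\psi$ holds because $\tau-s+s^\lambda\gtrsim L^\alpha$. The bound for $\psi_t$ follows by substituting $s=\tau s'$ and then differentiating. Finally,
\[
\phi_*/\psi_*\sim L^{-\alpha-2\eta}\rho^{3\eta-\beta}\min\{\tau,\rho^\alpha\}^2 .
\]
On $\rho\ge L$, the right side is largest at $\rho=L$ or at $\rho=L^{\beta/\alpha}$. Its values there are
\[
L^{\alpha+\eta-\beta}\qquad\text{and}\qquad L^{[\eta(3\beta-2\alpha)-(\beta-\alpha)^2]/\alpha}.
\]
Both exponents are negative by \eqref{eta}.
\end{proof}

\section{Weighted energy estimate}

\subsection{The linear dissipation}
For $u\in H^{2,d}$ put $z=D^\alpha u$, so that $-\Delta u=D^\beta z$. Define
\[
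\cQ=\int\phi z(-\Delta u)-\frac12\int\phi^2(D^\beta h)z^2,\qquad
\cG=\int\phi\rho^{-\alpha}|\nabla u|^2,
\]
and $X=L^{-\alpha}\int_{|x|\le L}|u|\,dx$.

\begin{lemma}\label{L4}
We have $\cQ\ge0$ and
\begin{align}
\cG&\le C_\delta\Big(\cQ+\int\phi_*z^2\Big),\label{Q1}\\
\frac1\tau\int_{|y|\le\Lambda_0}\phi z^2dx&\le C_0\Big(\cQ+\frac{X^2}\tau\Big).\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{LD} and density we may take $u\in C_c^\infty$. By the scaling $u(x)=L^{\alpha-n}\tilde u(x/L)$ we may take $L=\tau=1$. Put $Z=z/\cH$. The singular integral formula gives
\[
ZD^\beta z-\tfrac12Z^2D^\beta\cH-\tfrac12D^\beta(\cH Z^2)=\tfrac12\int j_\beta(y-y')\cH(y')\big(Z(y)-Z(y')\big)^2dy'.
\]
Integration in $y$ yields
\begin{equation}\label{Qf}
\cQ=\frac12\iint j_\beta(y-y')\cH(y')\big(Z(y)-Z(y')\big)^2dy'dy\ge0 .
\end{equation}

To prove \eqref{Q1}, note that $\nabla u=\nabla D^{-\alpha}z$ and that the kernel of this operator is odd. Hence
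\[
|\nabla u(y)|\lesssim\int\frac{|z(y)-z(y')|}{|y-y'|^{n+1-\alpha}}\,dy'.
\]
By the Cauchy--Schwarz inequality, the square of the part $|y-y'|<\jb y/2$ is at most
\[
C\jb y^\alpha\int_{|y-y'|<\jb y/2}j_\beta(y-y')|z(y)-z(y')|^2dy'.
\]
In this region $\cH(y)$ and $\cH(y')$ are comparable, and
\[
|z(y)-z(y')|\le\cH(y')|Z(y)-Z(y')|+C_\delta|z(y)|\,|y-y'|/\jb y .
\]
So this part contributes at most $C_\delta(\cQ+\int\jb y^{2d-\beta}z^2)$ to $\cG$. The other part is bounded by a multiple of
\[
\jb y^{\alpha-1}|z(y)|+\int(\jb y+\jb{y'})^{-n-1+\alpha}|z(y')|\,dy'.
\]
By Lemma \ref{LC}(iii) with $a=1-\alpha$ and $\theta=2d-\alpha$, it contributes at most $C_\delta\int\jb y^{2d-\beta}z^2$. This proves \eqref{Q1}.

For \eqref{Q2}, let $\bar Z$ be the mean of $Z$ over the unit ball $B_1$. Restrict $y'$ to $B_1$ in \eqref{Qf}, and use Jensen's inequality and $H\le\cH\le C_0\jb y^{-n}$. We get
\begin{equation}\label{Poi}
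\int\jb y^{n-\beta}(z-\bar Z\cH)^2\le C_0\int\jb y^{-n-\beta}(Z-\bar Z)^2\le C_0\cQ .
\end{equation}
Let $\chi=D^{-\alpha}\one_{B_1}\sim\jb y^{\alpha-n}$. Then
\[
\int_{B_1}u=\int z\chi=\bar Z\int\cH\chi+\int(z-\bar Z\cH)\chi .
\]
Here $\int\cH\chi\ge\int H\chi>0$. Also $\int\jb y^{\beta-n}\chi^2<\infty$, because $2+\alpha<2n$. Hence $|\bar Z|\le C_0(X+\cQ^{1/2})$, and \eqref{Q2} follows from \eqref{Poi}.
\end{proof}

\subsection{The Lyapunov functional}
We truncate the nonlinearity at a height proportional to $g$, which preserves the convexity structure. For $M\ge1$ let
\[
\Psi_M(V)=\int_0^Vs\min\{|s|,M\}^{p-1}ds,\qquad F_M(t,x,u)=g^{p+1}\Psi_M(u/g),
\]
and $f_M=\partial_uF_M=u\min\{|u|,Mg\}^{p-1}$. We have
\begin{equation}\label{FM}
2\Psi_M\le V\Psi_M'\le(p+1)\Psi_M,\qquad |\partial_tF_M|\le C_\delta F_M/\tau .
\end{equation}
Consider
\begin{equation}\label{NWM}
u_{tt}-\Delta u+D^\alpha u_t+f_M(t,x,u)=0
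\end{equation}
with data in $C_c^\infty$. The function $f_M$ is globally Lipschitz in $u$, and $|\partial_tf_M|\lesssim|u|$. By Lemma \ref{LD} and \cite[Chapter 6, Theorems 1.2 and 1.6]{Pa}, there is a global solution with
\[
(u,u_t)\in W^{1,1}_{\rm loc}(H^{1,d}\times H^{0,d})\cap L^1_{\rm loc}(H^{2,d}\times H^{1,d}).
\]
This regularity justifies the computations below for a.e.\ $t$. Define
\[
E_1=\int\phi\Big(\frac{w^2+|\nabla u|^2}2+F_M\Big),\qquad
E_2=\int\psi\Big(\frac{u_t^2+|\nabla u|^2}2+F_M\Big),
\]
\[
\cE=E_1+E_2,\qquad \cP=\int\phi F_M\big(\delta\rho^{-\alpha}+L^{-\alpha}\one_{|y|\le1}\big).
\]

\begin{lemma}\label{L5}
Let $p\ge p_\sigma$. There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and for a number $T$ independent of $M$ and of the data,
\[
\cE'+\frac{c_0\delta}\tau\cE+c_0\cP\le\frac{C_0\delta}\tau\min\{\cE,X^2\}.
\]
\end{lemma}

\begin{proof}
Put $\cR=\int\phi_*u_t^2$ and $\cS=\int\psi_*u_t^2$. By Lemma \ref{L3}, by \eqref{Q1} and \eqref{phi}, and since $z=w-u_t$,
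\begin{equation}\label{RG}
\cR\le o(1)\cS,\qquad \cG\le C_\delta\big(\cQ+\cR+E_1/\tau\big).
\end{equation}

(Step 1) Equation \eqref{NWM} reads $w_t-\Delta u+f_M=0$. We multiply it by $\phi w=\phi(u_t+z)$. Since $\phi f_M=\Psi_M'(u/g)$ and $\phi F_M=g\Psi_M(u/g)$, Lemma \ref{LE} together with \eqref{FM} and \eqref{h3} gives
\[
\int\phi f_Mw\ge\frac d{dt}\int\phi F_M+\frac{c_0\delta}\tau\int\phi F_M+c_0\cP .
\]
Using $\phi_t=-\phi^2h_t$ and the definition of $\cQ$, we obtain
\begin{multline*}
E_1'+\frac12\int\phi^2\big((\partial_t+D^\beta)h\big)w^2+\frac12\int\phi^2h_t|\nabla u|^2+\cQ+\frac{c_0\delta}\tau\int\phi F_M+c_0\cP\\
\le-\int u_t\nabla\phi\cdot\nabla u+\frac12\int\phi^2(D^\beta h)(w^2-z^2).
\end{multline*}
Now $w^2-z^2=2wu_t-u_t^2$ and $\rho^{-1}=\rho^{-\alpha/2}\rho^{-\beta/2}$. So by \eqref{phi} the right side is at most
\[
C_\delta\big((\cG\cR)^{1/2}+(E_1\cR/\tau)^{1/2}+\cR\big).
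\]
We insert \eqref{h1} and \eqref{h2}; the latter costs $o(1)\cG$. In view of \eqref{RG},
\begin{equation}\label{E1}
E_1'+\frac{c_0\delta}\tau E_1+\cQ+c_0\cP\le\frac{C_0\delta}\tau\int_{|y|\le\Lambda_0}\phi w^2+o(1)\Big(\cQ+\cS+\frac{E_1}\tau\Big).
\end{equation}

(Step 2) We multiply \eqref{NWM} by $\psi u_t$ and apply Lemma \ref{LE} to $v=u_t$, with $\Psi(V)=V^2/2$ and the weight $k$. This gives
\[
E_2'+\frac12\cS\le\int\psi_t\Big(\frac{|\nabla u|^2}2+F_M\Big)+\int\psi\,\partial_tF_M-\int u_t\nabla\psi\cdot\nabla u .
\]
By Lemma \ref{L3} and \eqref{FM}, the right side is at most $o(1)E_1/\tau+C_\delta(\cG\cR)^{1/2}$. Lemma \ref{L3} also gives $E_2/\tau\le C_0\cS+o(1)E_1/\tau$. Hence
\begin{equation}\label{E2}
E_2'+\frac{c_0}\tau E_2+\frac13\cS\le o(1)\Big(\cQ+\cS+\frac{E_1}\tau\Big).
\end{equation}

(Step 3) We add \eqref{E1} and \eqref{E2} and choose $T$ so large that the terms with $o(1)$ are absorbed and $\cR\le\cS$. Then
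\[
\cE'+\frac{c_0\delta}\tau\cE+\frac{\cQ+\cR}4+c_0\cP\le\frac{C_0\delta}\tau\int_{|y|\le\Lambda_0}\phi w^2 .
\]
The right side is at most $2C_0\delta\cE/\tau$. On the other hand, $\phi/\tau\le C_0\phi_*$ for $|y|\le\Lambda_0$, because $\cH\ge H$. So by \eqref{Q2} and $w=z+u_t$, the right side is also at most $C_0\delta(\cQ+\cR+X^2/\tau)$. This constant is independent of $\delta$, so the first two terms are absorbed when $\delta\le\delta_0$.
\end{proof}

\section{Estimates of the convolution terms}

In this section $u$ is a weak solution satisfying \eqref{Pa}. Implicit constants depend on neither the data nor the solution. Fix
\[
\vartheta=\eta/4,\qquad \nu_1=\vartheta\min\{1/\beta,\ 1/\alpha-1/\beta\},\qquad 0<\nu<\nu_1/\max\{2,p\}.
\]
We define
\begin{gather*}
m(t)=\int u_1\,dx-\int_0^t\!\!\int f(u)\,dx\,ds,\qquad I(t)=\int\jb{x/\ell(t)}^\vartheta|u(t,x)|^pdx,\\
J(t)=\cI(1+t)^{-\nu_1}+\int_0^t\Big(\frac{1+s}{1+t}\Big)^{\nu_1}I(s)\,ds,\\
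N(t)=\cI(1+t)^{-\nu}+\sup_{0\le s\le t}\Big(\frac{1+s}{1+t}\Big)^\nu W(s).
\end{gather*}
By \eqref{Pa} and H\"older's inequality, $I$ is locally integrable (see \eqref{Ihol} below). H\"older's inequality also gives
\begin{equation}\label{wr}
\|\jb{x/\ell}^\vartheta w(t)\|_r\lesssim\ell^{-n+n/r}W(t)\qquad(1\le r\le2).
\end{equation}
By the definition of $w$,
\begin{equation}\label{hist}
u(t)=e^{-tD^\alpha}u_0+\int_0^te^{-(t-s)D^\alpha}w(s)\,ds .
\end{equation}
So $u$ is locally bounded in $L^1$. Evaluating the Fourier transform of $w_t=\Delta u-f(u)$ at $\xi=0$, we find $m(t)=\int w(t)\,dx$. In particular $|m|\lesssim N$.

\begin{lemma}\label{L6}
There is $r_0>0$ such that, for $t\ge1$ and $1\le\Lambda\le r_0\ell(t)$,
\[
\ell^{\frac n2-\alpha}\|u(t)-m(t)G_\sigma(t)\|_2\lesssim\Lambda^{n/2}J(t)+\Lambda^{-\alpha}N(t).
\]
\end{lemma}

\begin{proof}
Put $\zeta=\ell(t)|\xi|$. Consider first the region $\zeta\le\Lambda$. Duhamel's formula reads
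\[
\hat u(t)=\hat K_0(t)\hat u_0+\hat K_1(t)\hat u_1-\int_0^t\hat K_1(t-s)\widehat{f(u(s))}\,ds,
\]
where
\[
\hat K_0=\frac{\lambda_+e^{\lambda_-t}-\lambda_-e^{\lambda_+t}}{\lambda_+-\lambda_-},\qquad
\hat K_1=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},
\]
and $\lambda_\pm=\frac12|\xi|^\alpha\big(-1\pm\sqrt{1-4|\xi|^{\beta-\alpha}}\big)$. For $|\xi|\le r_0$ with $r_0$ small, we have $\lambda_-\le-|\xi|^\alpha/2$ and $\lambda_+\le-|\xi|^\beta$. Moreover $-\lambda_+/|\xi|^\beta$ and $(\lambda_+-\lambda_-)/|\xi|^\alpha$ are both $1+O(|\xi|^{\beta-\alpha})$. Therefore
\[
|\hat K_0|+|\xi|^\alpha|\hat K_1|\lesssim1,\qquad
\big||\xi|^\alpha\hat K_1(t)-e^{-t|\xi|^\beta}\big|\lesssim|\xi|^{\beta-\alpha}+e^{-t|\xi|^\alpha/2}.
\]
We claim that, for $0\le s\le t$,
\begin{multline}\label{low}
\big||\xi|^\alpha\hat K_1(t-s)\hat\varphi(\xi)-e^{-t|\xi|^\beta}\hat\varphi(0)\big|\\
\lesssim(\zeta^\vartheta+\zeta^{-\vartheta})\Big(\frac{1+s}{1+t}\Big)^{\nu_1}\|\jb{x/\ell(s)}^\vartheta\varphi\|_1 .
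\end{multline}
This is trivial for $s\ge t/2$. For $s\le t/2$, the left side is bounded by the weighted norm of $\varphi$ times a multiple of
\[
|\xi|^{\beta-\alpha}+\min\{1,s|\xi|^\beta\}+(\ell(s)|\xi|)^\vartheta+e^{-t|\xi|^\alpha/4}.
\]
The first three terms are at most $(\ell(s)|\xi|)^\vartheta=\zeta^\vartheta(\ell(s)/\ell(t))^\vartheta$. The last is $\lesssim(t|\xi|^\alpha)^{-\vartheta/\alpha}\lesssim\zeta^{-\vartheta}(1+t)^{-\nu_1}$. This proves \eqref{low}.

We apply \eqref{low} to $u_1$ and to $f(u(s))$, and use $|\xi|^\alpha|\hat K_0\hat u_0|\lesssim|\xi|^\vartheta\cI$. The result is
\[
|\hat u(t,\xi)-m(t)\hat G_\sigma(t,\xi)|\lesssim|\xi|^{-\alpha}(\zeta^\vartheta+\zeta^{-\vartheta})J(t).
\]
Since $\alpha+\vartheta<n/2$ and $\vartheta<\alpha$, the $L^2$ norm of this over $\zeta\le\Lambda$ is $\lesssim\ell^{\alpha-n/2}\Lambda^{n/2}J$.

In the region $\zeta>\Lambda$, the norm of $m\hat G_\sigma$ is $\lesssim\ell^{\alpha-n/2}\Lambda^{-\alpha}N$. By \eqref{hist} and \eqref{wr}, the norm of $\hat u$ is bounded by a multiple of
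\[
e^{-t(\Lambda/\ell(t))^\alpha}\cI+\int_0^te^{-(t-s)(\Lambda/\ell(t))^\alpha}\ell(s)^{-n/2}W(s)\,ds .
\]
The part $s\ge t/2$ is $\lesssim\ell^{\alpha-n/2}\Lambda^{-\alpha}N$. The remaining terms are $\lesssim\Lambda^{-\alpha}\exp(-ct^{1-\alpha/\beta})N$, and so obey the same bound.
\end{proof}

\begin{lemma}\label{L7}
If $\frac12-\frac\alpha n<\frac1r<1-\frac{\alpha+\vartheta}n$, then
\[
\|\jb{x/\ell}^\vartheta u(t)\|_r\lesssim\ell^{\alpha-n+n/r}N(t)\qquad(t\ge0).
\]
This open range of $r$ contains $2$ and $p_\sigma$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(t)$ and $s'=(t-s)/\ell^\alpha$. We use $\jb{x+x'}\lesssim\jb x\jb{x'}$, Young's inequality, Lemma \ref{LA} and \eqref{wr}. When $s'\ge1$ we put $w(s)$ in $L^1$. When $s'\le1$ we have $\ell(s)\sim\ell$, and we put $w(s)$ in $L^{\min\{r,2\}}$. This gives
\[
\|\jb{x/\ell}^\vartheta e^{-(t-s)D^\alpha}w(s)\|_r\lesssim\ell^{-n+n/r}\,\Omega(s')W(s),
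\]
where
\[
\Omega(s')=\begin{cases}
s'^{-\frac n\alpha\max\{\frac12-\frac1r,0\}},&s'\le1,\\
s'^{(\vartheta-n+n/r)/\alpha},&s'\ge1 .
\end{cases}
\]
The assumption on $r$ says that $\Omega\in L^1(0,\infty)$, and it implies $\Omega(s')\le1/s'$. Splitting the integral at $s=t/2$, we get $\int_0^t\Omega(s')W(s)\,ds\lesssim\ell^\alpha N(t)$. The term $e^{-tD^\alpha}u_0$ in \eqref{hist} is estimated in the same way from $L^1$ if $t\ge1$, and by Sobolev's inequality if $t\le1$.

The range contains $2$ because $\alpha+\vartheta<n/2$. For $p_\sigma$, note that
\[
n\Big(1-\frac1{p_\sigma}\Big)-\alpha\ge\frac{(2-\alpha)^2}{4-\alpha}>\frac13>\vartheta .
\]
Also $p_\sigma<2$ if $n\ge3$, and $p_\sigma<2/(1-\alpha)$ if $n=2$.
\end{proof}

\section{Proof of Proposition and Theorems}

\subsection{Proof of Proposition \ref{P}}
Approximate the data by $C_c^\infty$ functions in the norms that define $\cI$, and let $u_M$ be the corresponding solutions of \eqref{NWM}. By Lemma \ref{LD} and $F_M\le|u|^{p+1}$, we have $\cE(0)\le C_\delta\cI^2$. Integrating the two inequalities in Lemma \ref{L5}, we get
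\begin{align}
\cE(t)+c_0\int_0^t\cP\,ds&\le C_\delta\cI^2\tau^{C_0\delta},\label{i1}\\
\tau^{c_0\delta}\cE(t)+c_0\int_0^t(T+s)^{c_0\delta}\cP\,ds&\le C_\delta\cI^2+C_0\delta\int_0^t(T+s)^{c_0\delta-1}X^2ds.\label{i2}
\end{align}

We let $M\to\infty$ by the argument of Strauss \cite{St}. By \eqref{i1}, on bounded time intervals $(u_M,\partial_tu_M)$ is bounded in $H^1\times L^2$, and $u_Mf_M$ is bounded in $L^1$. So a subsequence converges a.e.\ and in $C_{\rm loc}([0,\infty);L^2_{\rm loc})$ to a function $u$. For every $A>0$ we have $|f_M|\le A^p+A^{-1}u_Mf_M$. Hence $f_M(t,x,u_M)$ is locally uniformly integrable, and it converges to $f(u)$ in $L^1_{\rm loc}$. Thus $u$ is a weak solution. Moreover $X$ converges locally uniformly, and by the equation $w_M(t)\to w(t)$ weakly for each $t$. By lower semicontinuity and Fatou's lemma, \eqref{i1} and \eqref{i2} hold for $u$, with $\cE$ replaced by $\frac12\int\phi w^2$ and $F_M$ replaced by $|u|^{p+1}/(p+1)$.

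We have $\ell\le L\le C_\delta\ell$ and $X\le C_\delta Y$. So \eqref{Pa} and \eqref{Pb} follow from \eqref{phi}, \eqref{i1} and \eqref{i2}.

Let $p=p_\sigma$. H\"older's inequality and $p(n-\alpha)=n+\beta$ give
\[
\cP\ge c_0L^{n-\alpha}\int_{|x|\le L}|u|^{p+1}dx\ge c_0X^{p+1}/\tau .
\]
Since $C_0\delta X^2-c_0X^{p+1}\lesssim\delta^{(p+1)/(p-1)}$, inequality \eqref{i2} yields
\[
\int\phi w^2\le C_\delta\cI^2\tau^{-c_0\delta}+C_0\delta^{2/(p-1)}.
\]
For $t\ge T$ we have $L\le2\ell$, and hence $W^2\le C_0\int\phi w^2$. This proves \eqref{Pc} for $t\ge T$. For $t\le T$ it follows from \eqref{Pa}. \qed

\subsection{Proof of Theorem \ref{T1}}
Let $u$ be given by Proposition \ref{P}, with $\delta$ to be chosen. Since $(p+1)\vartheta<p\eta$ and $p(n-\alpha)>n$, the function $\jb y^{(p+1)\vartheta-p(2d-\alpha)}$ is integrable. H\"older's inequality and \eqref{Pa} therefore give
\begin{equation}\label{Ihol}
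\begin{aligned}
\int_t^{2t+1}I\,ds&\le C_\delta\big(\cI^2(1+t)^{C_0\delta}\big)^{\frac p{p+1}}\big(\ell^{\,n+\beta-p(n-\alpha)}\big)^{\frac1{p+1}}\\
&\le C_\delta\cI^{\frac{2p}{p+1}}(1+t)^{C_0\delta-2\gamma},
\end{aligned}
\end{equation}
where
\[
\gamma=\frac{(n-\alpha)(p-p_\sigma)}{2\beta(p+1)}>0 .
\]
Put $\nu_2=\frac12\min\{\gamma,\nu_1\}$, and choose $\delta$ so that $C_0\delta\le\alpha\nu_2/n$. Summing \eqref{Ihol} over dyadic intervals, we obtain $\iint|u|^p\lesssim\cI^{2p/(p+1)}$ and
\[
J(t)+|m(t)-\Theta|\le Ct^{-\nu_2}\qquad(t\ge1).
\]
By \eqref{Pa}, $N(t)\le Ct^{\alpha\nu_2/(2n)}$. For large $t$, Lemma \ref{L6} with $\Lambda=t^{\nu_2/n}$ gives
\[
\ell^{\frac n2-\alpha}\|u(t)-\Theta G_\sigma(t)\|_2\le C\big(t^{-\nu_2/2}+t^{-\alpha\nu_2/(2n)}\big).
\]
This is \eqref{prof}, with $\nu_*=\alpha\nu_2/(2n)$. \qed

\subsection{Proof of Theorem \ref{T2}}
The solution is unique, so it satisfies \eqref{Pa}--\eqref{Pc} for every $\delta\le\delta_0$. We take $\nu$ as in Section 6, and so small that $2\nu<c_0\delta_0$. Since $\delta$ is arbitrary in \eqref{Pc},
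\begin{equation}\label{N0}
N(t)\to0\ \text{ as }t\to\infty,\qquad\text{and}\qquad \sup_{t\ge0}N(t)\to0\ \text{ as }\cI\to0 .
\end{equation}

(Step 1) The function $N^*(t)=(1+t)^\nu N(t)$ is nondecreasing. Lemma \ref{L7} gives $Y\lesssim N$ and $I\lesssim N^p/(1+t)$. Since $\max\{2,p\}\nu<\nu_1$, it follows that
\[
J\lesssim\big((1+t)^{-\nu}+N^{p-1}\big)N .
\]
Lemma \ref{L7} and $u\in C(L^2)$ imply $u\in C(L^p)$. So $m\in C^1$, and $|tm'|\lesssim N^p$.

Let $\epsilon>0$. By Lemma \ref{L6} with a large fixed $\Lambda$, there are $t_\epsilon\ge1$ and $N_\epsilon>0$, independent of the data, such that
\begin{equation}\label{eps}
\ell^{\frac n2-\alpha}\|u-mG_\sigma\|_2\le\epsilon N,\qquad |tm'+c_*f(m)|\le\epsilon N^p
\end{equation}
whenever $t\ge t_\epsilon$ and $N(t)\le N_\epsilon$. To obtain the second inequality, note that $G_\sigma(1,x)\sim\jb x^{\alpha-n}$. Hence $\ell^{n-\alpha-n/r}\|u-mG_\sigma\|_r\lesssim N$ for all $r$ in the range of Lemma \ref{L7}. By interpolation with the $L^2$ estimate, the constant for $r=p$ can be made as small as we wish. It remains to use $m'=-\int f(u)$ and $t\int G_\sigma(t)^p=c_*$.

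(Step 2) By \eqref{Pb} with $\delta=\delta_0$,
\[
N^*(t)\lesssim\cI+\sup_{s\le t}(1+s)^\nu Y(s).
\]
Fix a small $\epsilon$, and choose $t_1\ge t_\epsilon$ so that $N\le N_\epsilon$ on $[t_1,\infty)$. Then $Y\le C|m|+\epsilon N$ on $[t_1,\infty)$, while $Y\lesssim N$ on $[0,t_1]$. Put $\mu(t)=(1+t)^\nu|m(t)|$. Absorbing the term with $\epsilon$, we get
\begin{equation}\label{Nmu}
N^*(t)\le C\Big(N^*(t_1)+\max_{[t_1,t]}\mu\Big)\qquad(t\ge t_1),
\end{equation}
with $C$ independent of the data. If $\mu$ is bounded, then $Y\lesssim N=O(t^{-\nu})$. This is alternative (i).

(Step 3) Suppose that, for some $t_2\ge t_1$ and $A\ge1$,
\begin{equation}\label{start}
\mu(t_2)=\max_{[t_1,t_2]}\mu\ge\frac{N^*(t_1)}A>0,\qquad A\sup_{t\ge t_2}N(t)^{p-1}\le c,
\end{equation}
where $c$ is a small constant independent of the data. Let $t\ge t_2$ be any time at which $\mu(t)=\max_{[t_1,t]}\mu$. Then \eqref{Nmu} gives $N(t)\lesssim A|m(t)|$. Hence $|tm'|\lesssim AN^{p-1}|m|\le c|m|$, and so $\mu'(t)>0$. By continuity, $\mu$ increases on all of $[t_2,\infty)$.

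Consequently $m$ has a fixed sign on $[t_2,\infty)$, and $N\lesssim A|m|$ there. By \eqref{N0} and \eqref{eps},
\[
tm'=-(c_*+o(1))f(m),\qquad \|u-mG_\sigma\|_2=o\big(|m|\,\|G_\sigma\|_2\big)
\]
as $t\to\infty$. The first relation gives $|m|^{1-p}=((p-1)c_*+o(1))\log t$. So alternative (ii) holds, with the sign of $m(t_2)$.

If $\mu$ is unbounded, then by \eqref{N0} condition \eqref{start} holds with $A=1$ and a large $t_2$. This proves the dichotomy.

Finally, let the data be $\varepsilon(\varphi_0,\varphi_1)$ with $\int\varphi_1\ne0$, and let $\varepsilon>0$ be small. By \eqref{N0} we can take $t_1=t_\epsilon$, independently of $\varepsilon$. By \eqref{Pa} and Step 1, $N^*(t_1)=O(\varepsilon)$ and $m(t_1)=\varepsilon\int\varphi_1+O(\varepsilon^p)$. So the first part of \eqref{start} holds with $t_2=t_1$ and with $A$ independent of $\varepsilon$. The second part holds for small $\varepsilon$ by \eqref{N0}. Hence (ii) holds with the sign of $\int\varphi_1$. \qed

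\end{document}
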